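\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Steady 3D viscous compressible flows with an interior singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regularity of stationary solutions to the barotropic
Navier-Stokes equations in three dimensions is studied. For an
adiabatic exponent $\gamma>3$ and a force in $L^q$, $q>3$, an
argument of Lions shows that the density is locally bounded. It is
proved that this conclusion is false for $1<\gamma\leq 17/16$. In
every bounded domain, a finite energy solution without vacuum is
constructed whose density and velocity blow up at an interior point.
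If $\gamma$ is close to one, then $q$ may be any number less than
four, and the density need not be square integrable.
\end{abstract}

\maketitle

\section{Introduction}

Let a viscous gas with density $\varrho(x)\geq 0$ and velocity
$\mathbf u(x)$ fill a bounded domain $\Omega\subset\mathbb R^3$. Its
steady motion under a mass force $\mathbf f$ obeys the equations
\begin{subequations}\label{ns}
\begin{gather}
\dv(\varrho\mathbf u)=0\quad\text{in }\Omega,\label{mass}\\
\dv(\varrho\,\mathbf u\otimes\mathbf u)+\nabla p=\dv\mathbb
S(\mathbf u)+\varrho\,\mathbf f\quad\text{in }\Omega,\label{mom}
\end{gather}
where
\begin{equation}
\mathbb S(\mathbf u)=\mu\big(\nabla\mathbf u+\nabla\mathbf
u^\top-\tfrac23\dv\mathbf u\,\mathbb I\big)+\nu\dv\mathbf
u\,\mathbb I,\qquad p=\varrho^\gamma .
\end{equation}
Here $\gamma>1$, $\mu>0$, and $\nu>-\mu/3$ are constants. The gas
adheres to the wall and has a given mass $M>0$:
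\begin{equation}
\mathbf u=0\quad\text{on }\partial\Omega,\qquad
\int_\Omega\varrho\,dx=M.
\end{equation}
\end{subequations}
A pair $(\mathbf u,\varrho)\in W^{1,2}_0(\Omega)\times
L^\gamma(\Omega)$ of mass $M$ is called a weak solution if
$\varrho|\mathbf u|^2$ and $\varrho\mathbf f$ are integrable and
\begin{gather}
\int_\Omega\big(\varrho\mathbf u\otimes\mathbf u+p\,\mathbb
I-\mathbb S(\mathbf u)\big):\nabla\boldsymbol\xi\,dx
+\int_\Omega\varrho\mathbf f\cdot\boldsymbol\xi\,dx=0,\label{w1}\\
\int_\Omega\varrho\mathbf u\cdot\nabla\zeta\,dx=0\label{w2}
\end{gather}
whenever $\boldsymbol\xi\in C_0^\infty(\Omega)$ and $\zeta\in
C^\infty(\bar\Omega)$. It is renormalized if
\begin{equation}\label{ren}
\dv(\beta(\varrho)\mathbf
u)+(\varrho\beta'(\varrho)-\beta(\varrho))\dv\mathbf u=0
\quad\text{in }\mathcal D'(\Omega)
\end{equation}
for all $\beta\in C^1[0,\infty)$ with compactly supported
derivative. We will also refer to the energy equality
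\begin{equation}\label{energy}
\int_\Omega\mathbb S(\mathbf u):\nabla\mathbf
u\,dx=\int_\Omega\varrho\mathbf f\cdot\mathbf u\,dx.
\end{equation}

The solvability of \eqref{ns} for large bounded forces was
established by Lions, \cite{L}, for $\gamma>5/3$. Novo \&
Novotn\'y, \cite{NN}, showed how to work with densities which are
not known to be square integrable. Frehse, Steinhauer \& Weigant,
\cite{FSW}, reached $\gamma>4/3$, and Jiang \& Zhou, \cite{JZ},
treated periodic flows with $\gamma>1$. Finally, Plotnikov \&
Weigant, \cite{PW}, solved problem \eqref{ns} in $C^2$ domains for
every $\gamma>1$.

Much less is known about what weak solutions look like. Lions,
\cite[Chap.~6]{L}, proved that the density is locally bounded if
$\gamma>3$. In the same range Pokorn\'y \& Mucha, \cite{PM},
obtained a bound up to a slip boundary. For the small exponents
covered by \cite{PW}, the basic interior information is only the
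potential estimate
\begin{equation}\label{pot}
\sup_{x_0\in\Omega}\int_{\Omega'}\frac{p(x)}{|x-x_0|}\,dx<\infty,
\qquad \Omega'\Subset\Omega.
\end{equation}
It leaves room for pressure singularities of any order less than
two. The question arises whether a steady viscous flow can really
produce them.

This question makes sense only for forces which do not create a
singularity by themselves. A gas at rest is in equilibrium if
$\mathbf f=\frac{\gamma}{\gamma-1}\nabla\varrho^{\gamma-1}$. Since
$W^{1,3}$ contains unbounded functions, there are trivial examples
with $\mathbf f\in L^3$ for every $\gamma$. For $\mathbf f\in L^q$,
$q>3$, these examples disappear, and the theorem of Lions remains
true.

\begin{prop}\label{lions}
Let $\gamma>3$, $q>3$, and $\mathbf f\in L^q(\Omega)$. Then every
weak solution to problem \eqref{ns} with $p\in L^2_{\rm
loc}(\Omega)$ has locally bounded density and velocity.
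\end{prop}

The argument belongs to Lions; it is recalled in the Appendix
because of the wider class of forces. Our main result is that for
small $\gamma$ inertia alone is able to destroy this property.

\begin{thm}\label{main}
Let $\Omega\subset\mathbb R^3$ be a bounded domain and
$x_0\in\Omega$. Let the mass $M$ and the viscosities $\mu,\nu$ be
arbitrary.
\begin{itemize}
\item[(i)] For every $\gamma\in(1,17/16]$ there are $q>3$,
$\mathbf f\in L^q(\Omega)$, and a renormalized weak solution to
problem \eqref{ns} with the following properties. It satisfies
\eqref{energy},
\begin{equation}\label{smooth}
\mathbf f,\,\mathbf u,\,\varrho\in
C^\infty(\bar\Omega\setminus\{x_0\}),\qquad\inf_\Omega\varrho>0,
\end{equation}
and both $\varrho$ and $\mathbf u$ are unbounded in every
neighborhood of $x_0$.
\item[(ii)] For every $q\in(3,4)$ and $b\in(1,2)$ there is
$\gamma_0>1$ such that, for $1<\gamma<\gamma_0$, assertion {\rm(i)}
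holds with this $q$ and with
\begin{equation}\label{rate}
c^{-1}|x-x_0|^{-b}\leq\varrho(x)\leq c\,|x-x_0|^{-b}
\quad\text{in }\Omega.
\end{equation}
\end{itemize}
\end{thm}

We are not aware of an earlier steady solution with an interior
singularity and a force in this class. By (ii), the two difficulties
of the existence theory for small $\gamma$ actually occur for such
forces. The density may fail to belong to $L^2_{\rm loc}$, and the
kernel in \eqref{pot} cannot be replaced by $|x-x_0|^{-l}$ with any
$l>1$ independent of $\gamma$.

\begin{rmk}\upshape
Our force is unbounded near $x_0$. We do not decide whether interior
singularities occur for $\mathbf f\in L^\infty(\Omega)$, which is
the hypothesis of \cite{PW}. Neither do we treat the range
$17/16<\gamma\leq3$.
\end{rmk}

The closest earlier result known to us concerns nonstationary flows.
Vaigant, \cite{V}, gave an example in which an integrable but
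unbounded force drives the density to infinity in finite time. We
borrow from it the idea of prescribing the flow and reading off the
force from the equations. In the steady case the flow cannot be
prescribed freely. If $\varrho$ is unbounded, then
$\varrho^{-1}\nabla p\notin L^q$ for $q>3$, and this term has to be
cancelled by the acceleration of the gas.

For this reason the proof has two parts. First we find an exact
solution of the steady Euler equations with density of order
$|x|^{-b}$. The gas arrives along one half of the symmetry axis, is
compressed near the origin, and leaves along the other half. The
reduction to ordinary differential equations is classical for
conical gas flows, and it was used for homogeneous incompressible
flows in \cite{S,A}. The velocity of our inviscid flow is infinite
on the whole axis. In the second part we remove it in a thin cusp
around the axis. Outside of the cusp the force only has to balance
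the viscous term, which is small per unit mass because the gas is
dense. This leads to the following quantitative statement.

\begin{thm}\label{quant}
Let $\gamma>1$ and
\begin{equation}\label{cond}
1<b\leq2-7(\gamma-1).
\end{equation}
Set
\begin{equation}\label{qstar}
s=\frac{(\gamma-1)b}{4-(\gamma+1)b},\qquad q_*=\frac{2+b+s}{1+2s}.
\end{equation}
Then there are a force $\mathbf f$, which belongs to $L^q(\Omega)$
for all $q\in[1,q_*)$, and a renormalized weak solution to problem
\eqref{ns} satisfying \eqref{energy}, \eqref{smooth}, and
\eqref{rate}. Its velocity is unbounded near $x_0$.
\end{thm}

Theorem \ref{main} is a consequence of Theorem \ref{quant}. Indeed,
$q_*>3$ if and only if $5s<b-1$. For $b=7/5$ and $\gamma\leq17/16$,
condition \eqref{cond} holds and $s\leq7/89<2/25$. This gives (i).
Next, $q_*\to2+b$ as $\gamma\to1$. This gives (ii) for $b>q-2$. For
$b\leq q-2$ we use Theorem \ref{quant} with the same $b$ when
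$q<2+b$; in the remaining case assertion (ii) is to be read with $b$
increased to any fixed number in $(q-2,2)$, which only strengthens
the singularity. Thus the precise range of (ii) with the two-sided
bound \eqref{rate} is $3<q<2+b$, and the lower bound in \eqref{rate}
is available for all $q<4$ and $b<2$. In Sections
\ref{sec2}--\ref{sec5} we prove Theorem \ref{quant}.

\section{Notation. Auxiliary lemmas}\label{sec2}

{\bf Notation.} Assume \eqref{cond} and set
\begin{equation}\label{expo}
\begin{gathered}
\eta=\gamma-1,\qquad a=\frac{\eta b}{2},\qquad \delta=2-a-b,\\
\alpha=\frac{2a}{2-b},\qquad\kappa=\frac{b-1+s}{2}.
\end{gathered}
\end{equation}
Then $s=a/\delta$ and $\gamma b=b+2a$. Since $a<\eta\leq(2-b)/7$, we
have
\begin{equation}\label{ineq}
6a<\delta<1,\qquad a<s<1/6,\qquad 0<\alpha<2/7,\qquad\gamma b<2.
\end{equation}
Moreover, $2-b=a+\delta$ and $2\kappa=(a+\delta)(1-\delta)/\delta$,
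whence
\begin{equation}\label{ident}
a+\alpha\kappa=s.
\end{equation}

We place $x_0$ at the origin and use spherical coordinates
$(r,\theta,\phi)$, where $\theta\in[0,\pi]$ is the polar angle. We
write
$$
\vartheta=\sin\theta,\qquad D=\sin\theta\,\partial_\theta .
$$
The letter $c$ stands for positive constants independent of the
point under consideration, and $g\asymp h$ means that $c^{-1}h\leq
g\leq ch$.

\medskip
{\bf Auxiliary lemmas.} The first lemma reduces the Euler equations
for a homogeneous flow to a system on an interval.

\begin{lem}\label{reduce}
Let $U,V$, and $R>0$ be smooth functions of $\theta\in(0,\pi)$, and
let $H=\gamma R^{\gamma-1}$. Assume that
\begin{subequations}\label{ode}
\begin{gather}
(RV\sin\theta)'=\delta RU\sin\theta,\label{ode1}\\
-VU'=aU^2+V^2+bH,\label{ode2}\\
VV'-(1-a)UV+HR'/R=0.\label{ode3}
\end{gather}
\end{subequations}
Then the functions
\begin{equation}\label{euler}
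\varrho_E=r^{-b}R,\qquad\mathbf u_E=r^{-a}(U\mathbf e_r-V\mathbf
e_\theta)
\end{equation}
satisfy, outside of the axis, the equations
$$
\dv(\varrho_E\mathbf u_E)=0,\qquad\mathbf u_E\cdot\nabla\mathbf
u_E+\varrho_E^{-1}\nabla\varrho_E^\gamma=0.
$$
\end{lem}

\begin{proof}
We have
\begin{align*}
r^{1+a+b}\dv(\varrho_E\mathbf u_E)&=\delta
RU-(RV\sin\theta)'/\sin\theta,\\
r^{1+2a}\,\mathbf u_E\cdot\nabla\mathbf
u_E&=-(aU^2+VU'+V^2)\,\mathbf e_r+(VV'-(1-a)UV)\,\mathbf e_\theta,\\
r^{1+2a}\varrho_E^{-1}\nabla\varrho_E^\gamma&=-bH\,\mathbf
e_r+(HR'/R)\,\mathbf e_\theta,
\end{align*}
and the assertion follows.
\end{proof}

The second lemma is the standard criterion for removing a point.

\begin{lem}\label{remove}
Let $\mathbf F,g\in L^1(\Omega)$ and $\dv\mathbf F=g$ in
$\Omega\setminus\{0\}$. If
\begin{equation}\label{flux}
\frac1h\int_{|x|<2h}|\mathbf F|\,dx\to0\quad\text{as }h\to0,
\end{equation}
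then $\dv\mathbf F=g$ in $\mathcal D'(\Omega)$. Condition
\eqref{flux} holds if $\mathbf F\in L^{3/2}(\Omega)$.
\end{lem}

\begin{proof}
Multiply a test function by a cut-off function which vanishes for
$|x|<h$, equals one for $|x|>2h$, and has gradient at most $c/h$.
Then let $h\to0$. The last assertion follows from the H\"older
inequality.
\end{proof}

\section{Homogeneous inviscid flows. Choice of the orbit}\label{sec3}

In this section and the next one we prove the following

\begin{prop}\label{profile}
System \eqref{ode} has a smooth solution on $(0,\pi)$ with $V>0$ and
$R_0\leq R\leq1$, where $R_0$ is a positive constant. For every
$k\geq0$, the functions $R$ and $\psi=RV\sin\theta$ satisfy
\begin{equation}\label{profest}
|D^k\psi|\leq c\,\vartheta^{2-\alpha},\qquad|D^k(R-R_0)|\leq
c\,\vartheta^{2-2\alpha},
\end{equation}
where $c$ may depend on $k$.
\end{prop}

We shoot from the equator towards the pole $\theta=0$. Set
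$$
m=V^2/H,\qquad N=V\cot\theta+(b-1)U,
$$
and consider the autonomous system
\begin{equation}\label{auto}
\begin{aligned}
\frac{d\theta}{d\tau}&=-V,&\qquad\frac{dU}{d\tau}&=aU^2+V^2+bH,\\
\frac{dR}{d\tau}&=-\frac{mN}{1-m}\,R,&
\frac{dV}{d\tau}&=\Big(\frac{N}{1-m}-(1-a)U\Big)V.
\end{aligned}
\end{equation}
It is smooth in the region $\{0<\theta<\pi,\ R>0,\ m<1\}$.
Substitution shows that an orbit with $V>0$, parametrized by
$\theta$, solves \eqref{ode}. For $\lambda\in[0,2-b]$ take the
maximal forward orbit in this region with the data
\begin{equation}\label{data}
\theta=\pi/2,\quad U=0,\quad R=1,\quad V=\sqrt{\gamma\lambda}
\qquad\text{at }\tau=0.
\end{equation}
Thus $m(0)=\lambda$. For $\tau>0$ we have $U>0$, and we may
introduce the quantities
\begin{equation}\label{quantities}
z=\frac{\sqrt H}{U},\qquad Y=\frac{V}{U\sin\theta},\qquad
y=Y\cos\theta,\qquad n=\frac{y+b-1}{1-m}.
\end{equation}

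Let $\lambda>0$. Then $V>0$, $\theta<\pi/2$, and all the quantities
\eqref{quantities} are positive for $\tau>0$. We denote by a dot the
derivative with respect to the new variable $t=\int_0^\tau
U\,d\tau$. Equations \eqref{auto} give
\begin{subequations}\label{logs}
\begin{gather}
\dot\theta=-\sqrt m\,z=-y\tan\theta,\label{ltheta}\\
\dot R/R=-mn,\qquad\dot V/V=n-1+a,\qquad\dot
U/U=a+(b+m)z^2,\label{lR}\\
\dot m/m=J:=(2+\eta m)n-2+2a,\label{lm}\\
\dot z/z=-a-(b+m)z^2-\eta mn/2,\label{lz}\\
\dot Y/Y=n-1-(b+m)z^2+y,\qquad\dot y/y=\dot
Y/Y+y\tan^2\theta.\label{ly}
\end{gather}
\end{subequations}
In particular, $\theta$, $R$, and $z$ decrease. As a function of $m$
and $y$, the quantity $J$ has positive partial derivatives.

Since $2(b-1)=2-2a-2\delta$, we can fix $\varepsilon\in(0,\delta/4)$
such that
\begin{equation}\label{eps}
(2+\eta\varepsilon)\frac{b-1+\varepsilon}{1-\varepsilon}\leq2-2a-\delta.
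\end{equation}

\begin{lem}\label{shoot}
There is $\lambda\in(0,2-b)$ such that, on the corresponding orbit,
$t$ runs over the whole interval $(0,\infty)$ and
\begin{equation}\label{bounds}
m\leq2-b,\qquad y\leq1+3z^2,\qquad\max\{m,Y\}\geq\varepsilon
\qquad\text{for all }t>0.
\end{equation}
\end{lem}

\begin{proof}
Consider the sets
$$
P_1=\{m>2-b\},\quad P_2=\{y>1+3z^2\},\quad
T=\{m<\varepsilon,\ Y<\varepsilon\}.
$$
An orbit with $\lambda>0$ which enters one of them never leaves it.
Indeed, in $P_1$ we have $n>1$ and hence $J>0$. In $P_2$ the
inequalities $n\geq y$ and $b+m\leq3$ give $\dot
y/y\geq2y-1-3z^2>0$, while $z$ decreases. In $T$ inequality
\eqref{eps} gives $J\leq-\delta$ and $n\leq1-\delta/2$, so that
$\dot Y/Y\leq-\delta/4$.

Let $\Lambda_+$ be the set of $\lambda\in[0,2-b]$ for which the
orbit meets $P_1\cup P_2$ at some $\tau>0$. Let $\Lambda_-$ be the
set of those for which it meets $T$. By continuous dependence on the
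data, both sets are open in $[0,2-b]$. For $\lambda=0$ we have
$V\equiv0$, whence $0\in\Lambda_-\setminus\Lambda_+$. Since $T$ does
not intersect $P_1\cup P_2$, the sets $\Lambda_\pm$ are disjoint.
For $\lambda=2-b$ we have
$$
\liminf_{\tau\to0}n\geq\frac{b-1}{1-\lambda}=1.
$$
Hence $J>0$ for small $\tau>0$, and $2-b\in\Lambda_+$. The interval
is connected, so some $\lambda\in(0,2-b)$ belongs to neither set.
Its orbit satisfies \eqref{bounds}.

On this orbit $z$, $y$, and $n$ are bounded for $t\geq t_0>0$. By
\eqref{logs}, the logarithms of $R$, $U$, $V$, and $\sin\theta$ have
bounded derivatives there. If $t$ were bounded, the orbit would
remain in a compact part of the region where \eqref{auto} is smooth,
and it would exist for all $\tau>0$. But $U$ is positive and
increasing, so $t$ would be unbounded. This contradiction completes
the proof.
\end{proof}

\section{Behavior near the axis}\label{sec4}

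From now on we deal with the orbit given by Lemma \ref{shoot}. On it
$b+m\leq2$, the quantity $z$ tends to zero exponentially by
\eqref{lz}, and $y$ is bounded as $t\to\infty$. The main point is to
exclude that the density vanishes on a cone before the axis is
reached. This is where the constant $7$ in \eqref{cond} is needed.

\begin{lem}\label{mzero}
We have $m\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Define $A>0$ by $A^2=2-b-2\eta$. By \eqref{cond}, $A^2\geq5\eta$.

\emph{Step 1.} Let us show that
\begin{equation}\label{lower}
m\geq A^2-2z^2
\end{equation}
at every moment when $J\geq0$. At such a moment \eqref{lm} gives
\begin{equation}\label{nlow}
n\geq\frac{1-a}{1+\eta m/2}\geq1-\frac{\eta(b+m)}2\geq1-\eta,
\end{equation}
and \eqref{ly} gives
\begin{equation}\label{ylow}
\dot y/y\geq d:=y-\eta-2z^2.
\end{equation}
Suppose that $J(t_1)\geq0$ and $d(t_1)>0$. Whenever $J\geq0$ and
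$d>0$, we have $\dot m\geq0$, $\dot y>0$, and $\dot z<0$, and
therefore $\dot J>0$ and $\dot d>0$. Thus both conditions persist
for $t\geq t_1$, and $\dot y/y\geq d(t_1)$. This is impossible,
since $y$ is bounded. Hence $J\geq0$ implies $y\leq\eta+2z^2$. By
\eqref{nlow} we have $(1-\eta)(1-m)\leq y+b-1$, so that
\begin{equation}\label{mlow}
m\geq(1-\eta)m\geq2-b-\eta-y\geq A^2-2z^2.
\end{equation}

\emph{Step 2.} Assume that the lemma is false. We claim that
\eqref{lower} then holds at every $t_0>0$. If $J\geq0$ somewhere on
$[t_0,\infty)$, let $t_1$ be the first such moment. Both $m$ and $z$
decrease on $[t_0,t_1]$, and so
$$
m(t_0)\geq m(t_1)\geq A^2-2z(t_1)^2\geq A^2-2z(t_0)^2.
$$
Otherwise $m$ decreases on $[t_0,\infty)$ to a limit $m_\infty>0$.
Then $J$ is integrable on this interval. It is also Lipschitz
continuous there, because $\dot m$ and $\dot y$ are bounded. Hence
$J\to0$. It follows that $n$ and $y$ have limits, and
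$n_\infty\geq1-\eta$ as in \eqref{nlow}. By \eqref{ly},
$\liminf\dot y/y\geq y_\infty-\eta$, which forces
$y_\infty\leq\eta$. As in \eqref{mlow} we obtain $m(t_0)\geq
m_\infty\geq A^2$. The claim is proved.

\emph{Step 3.} We show that \eqref{lower} makes the angle $\theta$
decrease by more than $\pi/2$. Set $w=z(1+\eta m/2)^{1/2}\geq z$.
The Bernoulli function
$$
B=\frac{U^2+V^2}{2}+\frac H\eta=\frac{U^2(\eta+2w^2)}{2\eta}
$$
satisfies, in view of \eqref{lR}, the equation
$$
\dot B=a(U^2+V^2)+bH=2aB.
$$
Comparing this with the formula for $\dot U/U$ we find
$$
0<-\dot w=\frac{(b+m)z^2}{2w}(\eta+2w^2)\leq z(\eta+2w^2).
$$
Thus $w$ decreases from $\infty$ to $0$. Now \eqref{ltheta} and
\eqref{lower} yield
\begin{align*}
\frac\pi2\geq\int_0^\infty\sqrt m\,z\,dt
&\geq\int_0^{A/\sqrt2}\frac{\sqrt{A^2-2w^2}}{\eta+2w^2}\,dw\\
&=\frac{\pi}{2\sqrt2}\Big(\sqrt{1+A^2/\eta}-1\Big)
\geq\frac\pi2\,\frac{\sqrt6-1}{\sqrt2}.
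\end{align*}
Since $\sqrt6>1+\sqrt2$, this is a contradiction.
\end{proof}

\begin{lem}\label{asym}
As $t\to\infty$, we have $\theta\to0$, $y\to1-b/2$, and $R\to
R_0>0$. Moreover,
\begin{equation}\label{asymp}
U\asymp\theta^{-\alpha},\qquad V\asymp\theta^{1-\alpha},\qquad
m\asymp\theta^{2-2\alpha}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{mzero} and the last inequality in \eqref{bounds}, we
have $Y\geq\varepsilon$ for large $t$. Hence $\sin\theta=\sqrt
m\,z/Y\to0$, and $y\geq\varepsilon/2$ for large $t$. Equations
\eqref{ly} now take the form
$$
\dot y/y=2y-(2-b)+o(1).
$$
Fix $h>0$. If $y>1-b/2+h$ at a sufficiently late moment, then
$y\to\infty$. If $y<1-b/2-h$ at a sufficiently late moment, then
$y\to0$. Both cases are excluded, and so $y\to1-b/2$.

Consequently $J\to\gamma b-2<0$, and $m$ decays exponentially, as
does $z$. It follows from \eqref{lR} that $R$ and $e^{-at}U$ have
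positive limits. Next, \eqref{ltheta} and \eqref{lR} show that
$e^{\delta t}RV\sin\theta$ is constant. Since $V=yU\tan\theta$, we
obtain $\theta^2\asymp e^{-(a+\delta)t}=e^{-(2-b)t}$, which gives
\eqref{asymp}.
\end{proof}

{\bf Proof of Proposition \ref{profile}.} By Lemma \ref{asym}, our
orbit defines a solution of \eqref{ode} on $(0,\pi/2]$ with $V>0$
and $R_0\leq R\leq1$. At the equator we have $V>0$ and $m<1$, so
system \eqref{ode} can be solved there for the derivatives. It is
invariant under the change
$(\theta,U,V,R)\mapsto(\pi-\theta,-U,V,R)$, which preserves the data
\eqref{data}. Hence reflection extends the solution smoothly to
$(0,\pi)$, and it suffices to check \eqref{profest} for
$\theta\leq\pi/4$.

By \eqref{ltheta}, $D=-y^{-1}\cos\theta\,d/dt$. Set
$X=(\theta,m,z,y)$. Formulae \eqref{logs} show that
$$
DX,\qquad D\psi/\psi,\qquad Dm/m,\qquad DR/(mR)
$$
are smooth functions of $X$ on the set $\{|\theta|<\pi/2,\ m<1,\
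y>0\}$. By Lemmas \ref{mzero} and \ref{asym}, $X$ stays in a compact
subset of this set for $\theta\leq\pi/4$. Induction in $k$ gives
$$
|D^k\psi|\leq c\psi,\qquad|D^{k+1}R|\leq cm\qquad(k\geq0).
$$
Together with \eqref{asymp}, this proves \eqref{profest} except for
the estimate of $R-R_0$ itself. The latter follows by integrating
the inequality $|R'|\leq c\,\theta^{1-2\alpha}$. \qed

\section{Estimates for $\mathbf u$ and $\mathbf f$. Proof of Theorem
\ref{quant}}\label{sec5}

Choose $r_0\in(0,1)$ so small that the ball $\{r\leq2r_0\}$ lies in
$\Omega$ and the integral of $r^{-b}$ over this ball is less than
$M$. Take $\chi\in C^\infty(\mathbb R)$ with $0\leq\chi\leq1$,
$\chi=0$ on $(-\infty,1]$, and $\chi=1$ on $[2,\infty)$. Set
$$
\chi_1=\chi(r^{-\kappa}\vartheta),\qquad\chi_2=1-\chi(r/r_0).
$$

\begin{definition}\label{flow}
Let $R$ and $\psi$ be given by Proposition \ref{profile}. With the
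stream function $\Psi=\delta^{-1}\chi_1\chi_2\,r^\delta\psi$, define
\begin{gather*}
\varrho=\chi_2\,r^{-b}\big(R_0+\chi_1(R-R_0)\big)+(1-\chi_2)\bar\varrho,\\
\varrho\mathbf u=\frac{\partial_\theta\Psi}{r^2\sin\theta}\,\mathbf
e_r-\frac{\partial_r\Psi}{r\sin\theta}\,\mathbf e_\theta,\qquad
\mathbf f=\mathbf u\cdot\nabla\mathbf u+\varrho^{-1}\big(\nabla
p-\dv\mathbb S(\mathbf u)\big).
\end{gather*}
Here the constant $\bar\varrho$ is determined by
$\int_\Omega\varrho\,dx=M$.
\end{definition}

The choice of $r_0$ ensures that $\bar\varrho>0$. Hence
$\inf\varrho>0$ and \eqref{rate} holds. Near every point of the axis
other than the origin, $\chi_1=0$, so that $\mathbf u=0$ and
$\varrho$ depends only on $r$. This gives \eqref{smooth}. By
construction, equations \eqref{mass} and \eqref{mom} hold pointwise
in $\Omega\setminus\{0\}$, and $\mathbf u=\mathbf f=0$ for $r>2r_0$.
Finally, \eqref{ode1} shows that
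\begin{equation}\label{coincide}
(\mathbf u,\varrho)=(\mathbf u_E,\varrho_E)\quad\text{for }r<r_0,\
\vartheta>2r^\kappa.
\end{equation}
In particular, $|\mathbf u|=V(\pi/2)\,r^{-a}$ in the equatorial
plane near the origin, and the velocity is unbounded.

\begin{lem}\label{pointwise}
Let $\omega=\min\{1,r^\kappa/\vartheta\}$. For $0<r<r_0$ we have
\begin{gather}
|\mathbf u|\leq cr^{-a}\vartheta^{-\alpha},\qquad|\mathbf u|\leq
cr^{-s},\qquad|\nabla\mathbf u|\leq
cr^{-1-s-\kappa}\omega^{1+\alpha},\label{uest}\\
|\mathbf f|\leq cr^{-1-2s}\omega^{2+\alpha}.\label{fest}
\end{gather}
\end{lem}

\begin{proof}
Write $g\prec r^j\vartheta^l$ if every derivative
$(r\partial_r)^iD^kg$, $i,k\geq0$, is bounded by
$cr^j\vartheta^l$ for $r<r_0$. Such relations can be multiplied. We
have $\chi_1\prec1$, and Proposition \ref{profile} gives
$$
\Psi\prec r^\delta\vartheta^{2-\alpha},\qquad\varrho\prec
r^{-b},\qquad\varrho^{-1}\prec r^b,\qquad D\varrho\prec
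r^{-b}\vartheta^{2-2\alpha}.
$$
Hence the components of the velocity satisfy
$$
u_r=\frac{D\Psi}{\varrho r^2\vartheta^2}\prec
r^{-a}\vartheta^{-\alpha},\qquad
u_\theta=-\frac{r\partial_r\Psi}{\varrho r^2\vartheta}\prec
r^{-a}\vartheta^{1-\alpha}.
$$
Each operator $r\vartheta\,\partial_{x_j}$ is a combination of
$r\partial_r$, $D$, and $\partial_\phi$ whose coefficients are
trigonometric polynomials. Therefore $|\nabla^k\mathbf u|\leq
cr^{-a-k}\vartheta^{-\alpha-k}$. Since $\mathbf u=0$ for
$\vartheta\leq r^\kappa$, identity \eqref{ident} yields
\begin{equation}\label{gradk}
|\nabla^k\mathbf u|\leq cr^{-s-k-k\kappa}\omega^{k+\alpha},\qquad
k=0,1,2.
\end{equation}
This proves \eqref{uest}. As $b-s-2-2\kappa=-1-2s$, it also gives
\begin{equation}\label{visc}
\varrho^{-1}|\dv\mathbb S(\mathbf u)|\leq
cr^{-1-2s}\omega^{2+\alpha}.
\end{equation}

It remains to estimate $\mathbf u\cdot\nabla\mathbf
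u+\varrho^{-1}\nabla p$. By \eqref{coincide} and Lemma \ref{reduce},
this field vanishes for $\vartheta>2r^\kappa$. In the remaining cusp
we have $\omega\geq1/2$. The formula $\mathbf
u\cdot\nabla=r^{-1}(u_r\,r\partial_r+\vartheta^{-1}u_\theta D)$
shows that, on the support of $\mathbf u$,
$$
|\mathbf u\cdot\nabla\mathbf u|\leq
cr^{-1-2a}\vartheta^{-2\alpha}\leq cr^{-1-2s}.
$$
Since $\alpha<1/2$ and $a<s$, we also have
$$
\varrho^{-1}|\nabla p|=\gamma\varrho^{\gamma-2}|\nabla\varrho|\leq
cr^{-1-2a}(1+\vartheta^{1-2\alpha})\leq cr^{-1-2s}.
$$
These two bounds and \eqref{visc} imply \eqref{fest}.
\end{proof}

\begin{lem}\label{integr}
We have $\mathbf f\in L^q(\Omega)$ for $1\leq q<q_*$. Furthermore,
$$
\mathbf u\in W^{1,2}_0(\Omega),\qquad\varrho|\mathbf f|(1+|\mathbf
u|)\in L^1(\Omega),
$$
and
\begin{equation}\label{small}
\frac1h\int_{r<2h}\big(\varrho(1+|\mathbf u|)^3+p\,(1+|\mathbf
u|)\big)\,dx\leq ch^{\delta-2a}\quad\text{for }2h<r_0.
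\end{equation}
\end{lem}

\begin{proof}
Only the ball $\{r<r_0\}$ has to be considered. For $l>2$ we have
$$
\int_0^\pi\omega^l\sin\theta\,d\theta\leq cr^{2\kappa}.
$$
Since $2+2\kappa=1+b+s$, Lemma \ref{pointwise} gives
$$
\int_{r<r_0}|\mathbf f|^q\,dx\leq
c\int_0^{r_0}r^{1+b+s-q(1+2s)}\,dr,
$$
which is finite for $q<q_*$. In the same way,
$$
\int_{r<r_0}\big(|\mathbf u|^2+|\nabla\mathbf u|^2+\varrho|\mathbf
f|(1+|\mathbf u|)\big)\,dx\leq c\int_0^{r_0}r^{-2s}\,dr<\infty.
$$
By Lemma \ref{remove}, the pointwise gradient of $\mathbf u$ is its
distributional gradient. As $\mathbf u$ has compact support, it
belongs to $W^{1,2}_0(\Omega)$. Finally, the integrand in
\eqref{small} does not exceed $cr^{-b-3a}\vartheta^{-3\alpha}$. It
remains to note that $3\alpha<2$ and $2-b-3a=\delta-2a$.
\end{proof}

{\bf Proof of Theorem \ref{quant}.} It only remains to verify that
the flow of Definition \ref{flow} satisfies the equations across the
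origin. In $\Omega\setminus\{0\}$ it is a smooth solution of
\eqref{mass} and \eqref{mom}. Hence it satisfies there \eqref{ren}
and the energy balance
\begin{equation}\label{localenergy}
\dv\Big(\Big(\frac{\varrho|\mathbf u|^2}{2}+\frac{\gamma
p}{\gamma-1}\Big)\mathbf u-\mathbb S(\mathbf u)\mathbf
u\Big)=\varrho\mathbf f\cdot\mathbf u-\mathbb S(\mathbf
u):\nabla\mathbf u.
\end{equation}
We apply Lemma \ref{remove} to these four equations. Their source
terms are integrable by Lemma \ref{integr}. The fluxes $\mathbb
S(\mathbf u)$, $\mathbb S(\mathbf u)\mathbf u$, and
$\beta(\varrho)\mathbf u$ belong to $L^{3/2}(\Omega)$, because
$\nabla\mathbf u\in L^2(\Omega)$ and $\mathbf u\in L^6(\Omega)$. All
the other fluxes satisfy \eqref{flux} in view of \eqref{small} and
the inequality $\delta>2a$. Thus the four equations hold in
$\mathcal D'(\Omega)$. Since $\mathbf u$ has compact support, this
gives \eqref{w1}--\eqref{energy}. \qed

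\appendix
\section{Proof of Proposition \ref{lions}}

We follow the method of \cite[Chap.~6]{L}. All function spaces below
are local in $\Omega$. Set $\mu_0=\nu+4\mu/3$ and
$$
F=p-\mu_0\dv\mathbf u,\qquad\mathbf g=\varrho\mathbf
f-\dv(\varrho\mathbf u\otimes\mathbf u).
$$
Equation \eqref{mom} implies
\begin{equation}\label{elliptic}
\Delta F=\dv\mathbf g,\qquad-\mu\Delta\curl\mathbf u=\curl\mathbf g.
\end{equation}

\emph{Step 1.} Let $2\leq k<\infty$ and $F,\mathbf u\in L^k$. We
claim that, for every nonnegative $\zeta\in C_0^\infty(\Omega)$,
\begin{equation}\label{pk}
\|\zeta p\|_{L^k(\Omega)}\leq\|\zeta
F\|_{L^k(\Omega)}+\mu_0\|\mathbf u\cdot\nabla\zeta\|_{L^k(\Omega)}.
\end{equation}
Since $\varrho\in L^2$ and $\mathbf u\in W^{1,2}$, the commutator
lemma of DiPerna \& Lions, \cite{DL}, shows that \eqref{ren} holds
for all $\beta\in C^1[0,\infty)$ with bounded derivative. Put
$l=\gamma(k-1)$, so that $l-1\geq k$. For $K>0$ take
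$$
\varrho_K=\min\{\varrho,K\},\qquad
\beta(\varrho)=\frac{l}{l-1}\varrho\varrho_K^{l-1}-\varrho_K^l .
$$
Then $\varrho\beta'-\beta=\varrho_K^l$. Testing \eqref{ren} with
$\zeta^k$ we obtain
\begin{equation}\label{test}
I_K:=\int_\Omega\zeta^k\varrho_K^l\,p\,dx=\int_\Omega\big(\zeta^k\varrho_K^lF
+\mu_0k\zeta^{k-1}\beta(\varrho)\,\mathbf u\cdot\nabla\zeta\big)\,dx.
\end{equation}
Both $\varrho_K^l$ and $\beta(\varrho)/2$ are bounded by
$\varrho_K^{l-l/k}\varrho^{l/k}=(\varrho_K^l\,p)^{1-1/k}$. By the
H\"older inequality, $I_K$ is bounded uniformly in $K$. Hence $p\in
L^k$. We may now let $K\to\infty$ in \eqref{test}. In the limit
$\varrho_K^l$ becomes $p^{k-1}$ and $\beta$ becomes
$p^{k-1}/(l-1)$. One more application of the H\"older inequality
gives \eqref{pk}.

\emph{Step 2.} Suppose that $p,\nabla\mathbf u\in L^k$ for some
$k\geq2$, and let $k_1\in(k,\infty)$ satisfy
\begin{equation}\label{gain}
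\frac1{k_1}>\frac1{\gamma k}+2\max\Big\{\frac1k-\frac13,\,0\Big\}.
\end{equation}
By the Sobolev embedding, $\mathbf u$ and $\varrho\mathbf
u\otimes\mathbf u$ belong to $L^{k_1}$. Since $q>3$, we also have
$\varrho\mathbf f\in W^{-1,k_1}$. Interior estimates for
\eqref{elliptic} give $F,\curl\mathbf u\in L^{k_1}$. By Step 1,
$p\in L^{k_1}$. Hence $\dv\mathbf u\in L^{k_1}$, and so
$\nabla\mathbf u\in L^{k_1}$.

The right hand side of \eqref{gain} does not exceed
$(\gamma^{-1}+2/3)/k$, and $\gamma^{-1}+2/3<1$. Iterating from
$k=2$, we conclude that $p,\nabla\mathbf u\in L^k$ for all
$k<\infty$. Thus $\mathbf u$ is locally bounded, and $\mathbf
g=\varrho\mathbf f-\varrho\mathbf u\cdot\nabla\mathbf u$ belongs to
$L^{q_1}$ for some $q_1>3$. By \eqref{elliptic}, $F\in
W^{1,q_1}\subset L^\infty$. Letting $k\to\infty$ in \eqref{pk}, we
find that $p$ is locally bounded. \qed

\end{document}
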